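\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exmp}[thm]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\mb}{\mathbb}
\newcommand{\ol}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}

\title{The Hurwitz space of genus 18 and degree 10\\ is of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Hurwitz space of genus 18, degree 10 covers of $\mb{P}^1$ with unordered branch points is of general type. This space is generically finite over $\mc{M}_{18}$, whose Kodaira dimension is unknown. The series residual to a degree 10 pencil maps the curve to $\mb{P}^8$, where its quadrics have 16 linear syzygies. We show that this space of syzygies is GIT semistable for a general cover, and we turn its invariants into pluricanonical forms that extend to a resolution of singularities. Together with known results, this shows that the space of degree $k$ covers of genus $2k-2$ is of general type for every $k\geq 10$.
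\end{abstract}

\section{Introduction}
A general curve of genus $2k-2$ has finitely many pencils of degree $k$, so the Hurwitz space $\mc{H}_{2k-2,k}$ is generically finite over $\mc{M}_{2k-2}$. Verra proved that $\mc{M}_{14}$ is unirational by parametrizing $\mc{H}_{14,8}$ \cite{V05}. At the other end, $\mc{H}_{2k-2,k}$ is of general type as soon as $\mc{M}_{2k-2}$ is, and this holds for $k\geq 11$ \cite{EH87,FJP20,F26}. The problem of locating the transition was taken up by Farkas \cite{F18}. Effective canonical divisors have been found on a few Hurwitz spaces in between \cite{F18,FR20}; see \cite{FM21} for an overview.

In this note we settle the case $k=10$. Since $\mc{M}_{16}$ is uniruled \cite{FV26}, the genus 18 is the only even genus for which the Kodaira dimension of $\mc{M}_g$ is unknown. The answer for $\mc{H}_{18,10}$ therefore cannot be read off from the base.

There are three steps.
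\begin{enumerate}
\item We show that a certain space of syzygies attached to a general cover is semistable, so that some invariant divisorial condition on it defines an actual divisor.
\item We bound the poles of the equation of this divisor along every degeneration of the cover.
\item We check that the resulting pluricanonical forms extend over the singularities of the coarse moduli space.
\end{enumerate}

\subsection{Statement of results}
\subsubsection{Definition of the moduli spaces}
Let $\mc{H}_{18,10}$ be the coarse moduli space of connected, simply branched covers $f\colon C\to\mb{P}^1$ of genus 18 and degree 10, up to automorphisms of the target. The 54 branch points are not ordered. Let $\mc{G}\to\mc{M}_{18}$ be the stack of smooth curves $C$ with a line bundle $A$ of degree 10 and a two-dimensional subspace $U\subset H^0(A)$. It is proper over $\mc{M}_{18}$, smooth and irreducible of dimension 51, and birational to $\mc{H}_{18,10}$ \cite{AC81}, \cite[Chapter XXI]{ACG11}.

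We write tensor products of line bundles additively. Put $L=\omega_C-A$ and $V=H^0(L)$. By the Brill--Noether and Gieseker--Petri theorems, there is a dense open substack $\mc{G}^{\circ}\subset\mc{G}$ on which $U=H^0(A)$, $\dim V=9$, both $A$ and $L$ are base point free, and the Petri map $U\otimes V\to H^0(\omega_C)$ is an isomorphism.

\subsubsection{Definition of the syzygy point}
Let $I_2$ be the kernel of $\on{Sym}^2V\to H^0(2L)$, and set
\[
S=\ker(V\otimes\on{Sym}^2V\to\on{Sym}^3V),\qquad \Sigma=S\cap(V\otimes I_2).
\]
Here $\dim S=240$, and $\Sigma$ is the space of linear syzygies among the quadrics containing the degree 24 curve $C\to\mb{P}^8$.

\subsubsection{Main results}
\begin{thm}\label{main}
The variety $\mc{H}_{18,10}$ is of general type. Consequently, $\mc{H}_{2k-2,k}$ is of general type for all $k\geq 10$.
\end{thm}

The pluricanonical forms come from the next theorem. Its proof is an explicit computation, given in Appendix \ref{grind}.

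\begin{thm}\label{semistable}
At a general point of $\mc{G}$ we have $\dim\Sigma=16$, and $[\Sigma]\in\on{Gr}(16,S)$ is semistable for $SL(V)$.
\end{thm}

\subsection{Examples and comparison to literature}
Semistability was used to produce effective divisor classes by Cornalba and Harris \cite{CH88}. Up to scale, the class of an invariant divisorial condition does not depend on the invariant. Tseng \cite{T19}, extending \cite{FR20}, applied this to the hypersurfaces containing a curve with Brill--Noether number zero, and we use it for syzygies. Syzygy points of canonical curves were studied by Deopurkar, Fedorchuk and Swinarski \cite{DFS16}. From that paper and from \cite{AFS13} we take the method of degenerating to a balanced ribbon and applying Kempf's theorem.

The following examples explain the numerology and are not needed in the proofs. We work over irreducible nodal curves and write $\rho$ for the ramification divisor of the map to the moduli space of curves. The canonical class is then
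\[
2\left(\tfrac{13}{2}\lambda-\delta+\tfrac12\rho\right).
\]

\begin{exmp}
The Gieseker--Petri divisor of \cite{EH87} pulls back to a multiple of $\frac{302}{45}\lambda-\delta$. An invariant condition on the quadrics $I_2$, as in \cite{T19}, has class proportional to $\frac{59}{9}\lambda-\delta+\frac49\rho$. Both coefficients of $\lambda$ exceed $\frac{13}{2}$, so these divisors do not suffice.
\end{exmp}

\begin{exmp}
An invariant condition on $\Sigma$ has class proportional to $\frac{58}{9}\lambda-\delta+\frac{7}{18}\rho$, and now both coefficients are small enough. The pushforward of this class has slope $\frac{775}{117}>\frac{13}{2}$. Our argument therefore does not determine the Kodaira dimension of $\mc{M}_{18}$ itself.
\end{exmp}

\subsection{A note on the characteristic}
The ground field is $\mb{C}$. We use characteristic zero for resolution of singularities, for tameness of admissible covers, and for the age estimates in Appendix \ref{ages}.

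\section{Divisors from syzygies}
In this section we attach a section $\varphi$ to an invariant of $\Sigma$, and bound its poles in Proposition \ref{pole}.

\subsection{Failure of cubic normality}
Let $R$ be a discrete valuation ring over $\mb{C}$ with algebraically closed residue field. Suppose $(C,A)$ is a point of $\mc{G}^\circ$ over its fraction field.

\begin{lem}\label{cubic}
Let $\mc{Y}$ be a regular proper model of $C$ obtained by blowing up a semistable model. Let $L'$ be a globally generated extension of $L$ to $\mc{Y}$. Set
\[
V=H^0(L'),\qquad U'=H^0(\omega_{\mc{Y}}-L'),\qquad M=\ker(V\otimes\mc{O}\to L').
\]
Let $p$ be the colength of $U'\otimes V$ in $H^0(\omega_{\mc{Y}})$, and let $\tau$ be the length of the torsion of $H^1(L')$. Then
\[
\on{length}H^1(M\otimes 2L')\leq\tfrac87p+\tfrac{72}{7}\tau.
\]
\end{lem}

\begin{proof}
Two general elements $x,y\in V$ generate $L'$ and vanish on no component of the special fiber. Put $\ol V=V/\langle x,y\rangle$, which is free of rank 7. The sequence $0\to -L'\to M\to\ol V\otimes\mc{O}\to0$ gives
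\[
\ol V\otimes H^0(2L')\to H^1(L')\to H^1(M\otimes 2L')\to\ol V\otimes H^1(2L')\to0.
\]
Let $Q$ be the cokernel of the first map. This map factors through the connecting map $H^0(3L')\to H^1(L')$ of the Koszul complex of $x,y$, so its image is killed by $x$. Multiplication by $x$ maps $H^1(L')$ onto $H^1(2L')$, since the zero scheme of $x$ is finite over $R$. Thus $H^1(2L')$ is a quotient of $Q$, and
\[
\on{length}H^1(M\otimes2L')\leq 8\on{length}Q.
\]

By duality, the free quotient of $H^1(L')$ is $U'^*$. Let $N\subset U'^*$ be the image of $\ol V\otimes H^0(2L')$, and let $n$ be its colength. Then $\on{length}Q\leq\tau+n$. The pairing $\ol V\otimes H^0(2L')\to U'^*$ is induced by
\[
H^0(2L')\to H^1(\mc{O})\hookrightarrow(V\otimes U')^*,
\]
where the first arrow is the Koszul connecting map and the second is the transposed Petri map.

The image of the first arrow is the kernel of $(x,y)\colon H^1(\mc{O})\to H^1(L')^{\oplus2}$. This has colength at most $2\tau$ in the kernel of $H^1(\mc{O})\to(U'^*)^{\oplus 2}$. The latter kernel has colength at most $p$ in $(\ol V\otimes U')^*$. On the other hand, the image lies in $\ol V^*\otimes N$. Hence $7n\leq p+2\tau$, and the lemma follows.
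\end{proof}

Applied to a constant family, Lemma \ref{cubic} shows that $H^1(M\otimes2L)=0$ on $\mc{G}^\circ$. So $h^0(M\otimes2L)=9\cdot31-55=224$. As $\Sigma$ is the kernel of $S\to H^0(M\otimes2L)$, we get
\begin{equation}\label{lower}
\dim I_2\geq45-31=14,\qquad\dim\Sigma\geq240-224=16.
\end{equation}

\subsection{Determinants of cohomology}
\subsubsection{The section attached to an invariant}
For a bundle $N$ on a family of Gorenstein curves, write $d(N)$ for its determinant of cohomology. Write $N\cdot N'$ for the Deligne pairing of two line bundles. For line bundles there is a canonical isomorphism of $\mb{Q}$-line bundles
\begin{equation}\label{RR}
d(N)=\lambda+\tfrac12N\cdot(N-\omega).
\end{equation}
For semistable families we also have Mumford's isomorphism $\omega\cdot\omega=12\lambda-\delta$. See \cite{D87} and \cite[Chapter XIII]{ACG11}. Constant factors in these isomorphisms will not matter.

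Put $u=\det U$ and $v=\det V$. On $\mc{G}^\circ$ there are isomorphisms
\begin{equation}\label{isos}
d(A)=d(L)=u+v,\qquad\lambda=9u+2v,\qquad A\cdot A=10u.
\end{equation}
The first comes from Serre duality and the second from the Petri map. The third comes from $A\cdot A=d(2A)-2d(A)+\lambda$ and the Koszul sequence
\begin{equation}\label{koszul}
0\to\textstyle\bigwedge^2U\otimes\mc{O}\to U\otimes A\to 2A\to0.
\end{equation}

Using Theorem \ref{semistable}, shrink $\mc{G}^\circ$ so that $\dim\Sigma=16$ on it. Choose a homogeneous $SL(V)$-invariant polynomial on $\bigwedge^{16}S$ of positive degree that does not vanish at the general $\Sigma$. Scalars act on $\bigwedge^{16}S$ with weight 48, so this polynomial gives a section of a multiple of $\frac{16}{3}v-\det\Sigma$.

Now $\det S=80v$ and $S/\Sigma=H^0(M\otimes2L)$. Also $d(M\otimes2L)=9d(2L)+31v-d(3L)$. Therefore $\frac{16}{3}v-\det\Sigma$ is isomorphic to
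\begin{equation}\label{xi}
9d(2L)-d(3L)-\tfrac{131}{3}v=27d(L)+6L\cdot\omega-19\lambda-\tfrac{131}{3}v.
\end{equation}
By \eqref{RR} and \eqref{isos} we have $\omega\cdot A=\lambda+17u$, and \eqref{xi} becomes $\frac{116}{3}\lambda$. We have obtained a nonzero section $\varphi$ of the $\mb{Q}$-line bundle $\frac{116}{3}\lambda$ on $\mc{G}^\circ$. Here and below, a section of a $\mb{Q}$-line bundle means a section of a multiple, with orders of vanishing divided by that multiple.

\subsubsection{Local degrees}
Suppose the generic point of $\on{Spec}R$ maps to the generic point of $\mc{G}$, and that $C$ has semistable reduction. Let $\mc{X}$ be the minimal regular model, so that $\omega=\omega_{\mc{X}/R}$ is nef on the special fiber. Let $\on{ord}\varphi$ denote the order of $\varphi$ as a section of $\frac{116}{3}\lambda-6\delta$.

Choose generators of $u$ and $v$ over the fraction field. The isomorphisms above then give generators of all the other lines. A model over $R$ gives a lattice in each line. From now on we use the same symbols, such as $\lambda$, $u$, $d(N)$ and $N\cdot N'$, for the order of the generator as a section of that lattice.

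Enlarging a lattice by colength $n$ adds $n$ to this number. Equation \eqref{RR} and Mumford's formula become identities between numbers. If $N'$ is a vertical divisor, then $N\cdot N'$ is the usual intersection number.

We will use two consequences of \eqref{koszul}.
\begin{enumerate}
\item[(a)] Suppose an extension $A$ has $u=0$, and the base scheme of $H^0(A)$ has finite length $q$. Then $A\cdot A=q$. Indeed, \eqref{koszul} is then exact except for a cokernel of length $q$.
\item[(b)] The generator of $d(2A)$ is the one induced by $\on{Sym}^2U=H^0(C,2A)$. Indeed, the map on $H^1$ induced by the first arrow of \eqref{koszul} is the transposed Petri map.
\end{enumerate}

\subsection{The bound on the poles}
\begin{prop}\label{pole}
Extend $A$ to any line bundle on $\mc{X}$, and put $U=H^0(\mc{X},A)$. Let $Z\geq0$ be the divisorial fixed part of $|\omega-A|$. Let $w$ be the colength of $U$ in $U'=H^0(\mc{X},A+Z)$. Then
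\[
-\tfrac27\on{ord}\varphi\leq\omega\cdot A-\lambda+\tfrac17\left(-19A\cdot A+71u+33w-12\,\omega\cdot Z\right).
\]
\end{prop}

\begin{proof}
The divisor $Z$ is vertical. Put $L=\omega-A$ and $V=H^0(L)$. Blow up the base points of $L-Z$, with multiplicities $\mu_i\geq1$, to get a globally generated bundle $L'$ on a model $\mc{Y}$. Then $H^0(L')=V$ and $H^0(\omega_{\mc{Y}}-L')=U'$. Write $u'=u+w$. With $p$ and $\tau$ as in Lemma \ref{cubic},
\[
d(L')=v+u'-\tau,\qquad p=\lambda-9u'-2v.
\]
We have $d(L')=d(L-Z)-\sum\binom{\mu_i+1}{2}$ and $d(L-Z)\leq v+u'$. So $\sum\mu_i\leq\tau$, and
\[
L'\cdot\omega_{\mc{Y}}=(L-Z)\cdot\omega+\textstyle\sum\mu_i\leq\omega\cdot\omega-\omega\cdot A-\omega\cdot Z+\tau.
\]

The invariant polynomial is integral on the lattice $\Sigma=\ker(S\to H^0(M\otimes2L'))$. Hence $-\on{ord}\varphi\leq\xi-(\frac{116}{3}\lambda-6\delta)$, where $\xi=\frac{16}{3}v-\det\Sigma$. Since $S/\Sigma$ is a sublattice of $H^0(M\otimes2L')$, equation \eqref{xi} and Lemma \ref{cubic} give
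\[
\xi\leq27d(L')+6L'\cdot\omega_{\mc{Y}}-19\lambda-\tfrac{131}{3}v+\tfrac76p+\tfrac{72}{7}\tau.
\]
We have replaced $\frac87$ by $\frac76$ for convenience. After substituting, the coefficient of $\tau$ is $-27+6+\frac{72}{7}<0$. Thus
\[
\xi\leq6\,\omega\cdot\omega-6\,\omega\cdot A-6\,\omega\cdot Z-\tfrac{107}{6}\lambda-19v+\tfrac{33}{2}u'.
\]
Next, $v\geq d(A)-u=\lambda+\frac12A\cdot A-\frac12\omega\cdot A-u$. Also $\frac{116}{3}\lambda-6\delta=6\,\omega\cdot\omega-\frac{100}{3}\lambda$. We conclude that
\[
-\on{ord}\varphi\leq\tfrac72(\omega\cdot A-\lambda)-\tfrac{19}{2}A\cdot A+\tfrac{71}{2}u+\tfrac{33}{2}w-6\,\omega\cdot Z.\qedhere
\]
\end{proof}

\section{Application to the Kodaira dimension of $\mc{H}_{18,10}$}
\subsection{Setup}
The canonical class of the stack $\ol{\mc{M}}_{18}$ is $13\lambda-2\delta$ \cite{HM82}. By \cite[Theorem 2]{EH87}, there is an effective divisor on it with class proportional to $604\lambda-\sum b_i\delta_i$, where $b_i\geq b_0=90$. So $\frac{302}{45}\lambda-\delta$ has a nonzero section $\gamma$. We have
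\[
\left(\tfrac{116}{3}\lambda-6\delta\right)+\left(\tfrac{302}{45}\lambda-\delta\right)+\tfrac{11}{90}\lambda=\tfrac72(13\lambda-2\delta).
\]
For every section $\psi$ of $\frac{11}{90}\lambda$ on $\ol{\mc{M}}_{18}$, the product $\Theta=(\varphi\gamma\psi)^{2/7}$ is therefore a rational $\mb{Q}$-canonical form on $\mc{H}_{18,10}$. Since $\lambda$ is big, Theorem \ref{main} will follow once we show that $\Theta$ is regular at every divisorial valuation.

In this section $R$ is a finite extension of the strict henselization of the ring of such a valuation. The \emph{log order} of a form is its order relative to $\bigwedge^{51}\Omega_R(\log)$. It does not change under finite extension of valued fields. For a normalized valuation, a form is regular exactly when its log order is at least 1.

We will also use the normalized stack $\mc{A}$ of admissible covers with ordered branch points \cite{HM82,ACV03}. It is smooth and proper, and it maps to $\ol{\mc{M}}_{18}$. The branch map $\mc{A}\to\ol{M}_{0,54}$ is locally given by taking roots of the smoothing parameters of the nodes of the target. In particular, the log canonical bundle of $\mc{A}$ is pulled back from $\ol{M}_{0,54}$. We call a boundary divisor of $\mc{A}$ \emph{essential} if the stable model of its general source curve is singular.

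\subsection{Computation}
\begin{lem}\label{interior}
The form $\Theta$ is regular on the stack $\mc{G}$.
\end{lem}

\begin{proof}
Let $R$ be the strictly henselian local ring of a prime divisor of $\mc{G}$. Then $\mc{X}$ is smooth, so $Z=0$ and $w=0$ in Proposition \ref{pole}. Normalize so that $u=0$. By (a), $q=A\cdot A\geq0$.

Let $s_0,s_1$ be a basis of $U$. Their Wronskian is nonzero on the special fiber, so it induces a surjection $H^1(-\omega)\to H^1(2A)$. This surjection kills the Kodaira--Spencer class of every derivation of $R$. Indeed, if $\partial_\alpha$ are local lifts of the derivation, the image of this class is the coboundary of the cochain $s_0^2\,\partial_\alpha(s_1/s_0)$.

By (b), the Jacobian of $\mc{G}\to\mc{M}_{18}$ therefore has order at least
\[
\on{length}H^1(2A)\geq-d(2A)=\omega\cdot A-\lambda-2q.
\]
By Proposition \ref{pole}, $-\frac27\on{ord}\varphi\leq\omega\cdot A-\lambda-\frac{19}{7}q$. So $\Theta$ is regular in codimension one, and hence everywhere.
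\end{proof}

\begin{lem}\label{boundary}
Along an essential boundary divisor of $\mc{A}$, the log order of $\Theta$ is at least twice the order of the smoothing parameter of the target.
\end{lem}

\begin{proof}
The target is $P_1\cup P_2$, with smoothing parameter $t$. Rescale the valuation, and with it all lengths and intersection numbers, so that $t$ has order 1. We extend $R$ whenever a root of $t$ is needed.

The model $\mc{X}$ is obtained from the resolved source curve by contracting rational trees. Its special fiber consists of components over $P_1$, components over $P_2$, and $k\geq1$ chains joining these two sides. The $i$th chain comes from a node with ramification index $m_i$ and has length $1/m_i$. So
\[
\delta=\textstyle\sum1/m_i,\qquad e:=\sum m_i\leq10.
\]
Let $n_1,n_2\geq0$ be the degrees of $\omega$ on the two sides. They sum to 34, and we label the sides so that $n_1\geq17$.

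We regard vertical divisors as piecewise linear functions with integer slopes on the dual graph. The self-intersection of such a divisor is minus the integral of the square of its slope.

\smallskip
\emph{Step 1: the Jacobian.} Let $f$ be a coordinate on $P_1$ such that $f/t$ is a coordinate on $P_2$. The vertical part $Y$ of $\on{div}f$ is 0 on side 1, is 1 on side 2, and has slope $m_i$ on the $i$th chain. Thus $Y\cdot Y=-e$ and $\omega\cdot Y=n_2$.

Let $A_1$ be the closure of the polar divisor of $f$. It misses the interiors of the chains, and $H^0(A_1)=\langle1,f\rangle$. Use $1\wedge f$ as the generator of $u$. Put $b=A_1\cdot Y\geq 0$ and $q=A_1\cdot A_1$. By (a), $q\geq b$.

The differential $df$ defines a map $-\omega\to2A_1-Y$ that is nonzero on every component of the special fiber. So it is surjective on $H^1$. The module $H^1(-\omega)$ is the pullback of the log tangent bundle of $\ol{\mc{M}}_{18}$. If $\partial_\alpha$ are local logarithmic lifts of a logarithmic derivation of $R$, then $\partial_\alpha f$ is a section of $2A_1-Y$. As in Lemma \ref{interior}, the log Jacobian of the map to $\ol{\mc{M}}_{18}$ therefore has order $r\geq\on{length}H^1(2A_1-Y)$. Since $H^0(2A_1-Y)$ contains $t$, $f$ and $f^2$, statement (b) gives
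\begin{equation}\label{jac}
r\geq-1-d(2A_1-Y)=\omega\cdot A_1-\lambda-2q+2b+\frac{e-n_2}{2}-1.
\end{equation}
The log order $c$ of $\Theta$ satisfies $c\geq r+\delta+\frac27\on{ord}\varphi$. We must show that $c\geq2$.

\smallskip
\emph{Step 2: the choice of model.} Let $0\leq s\leq\frac12$. Let $W$ be a vertical divisor that is 0 on side 1 and $s$ on side 2, with $0\leq W\leq\min(Y,s)$. We apply Proposition \ref{pole} to $A=A_1-W$. Then $U=\langle t^s,f\rangle$, and
\[
u=-s,\qquad\omega\cdot A=\omega\cdot A_1-n_2s,\qquad A\cdot A=q-2bs+W\cdot W.
\]

Let $z_j$ be the minimum of $Z$ on side $j$. If $\alpha+\beta f\in U'$, then $\beta$ has order at least $-z_1$, and $\alpha$ has order at least $\max(-z_1,s-z_2)$. So $w\leq2z_1+\min(s,z_2)$. Also $\omega\cdot Z\geq n_1z_1+n_2z_2$. Since $n_1\geq17$, we get
\[
33w-12\,\omega\cdot Z\leq\epsilon s,\qquad\text{where }\epsilon=\max(33-12n_2,0).
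\]
Now combine this with \eqref{jac} and Proposition \ref{pole}. The terms involving $b$ and $q$ add up to $2b+\frac57q-\frac{38}{7}bs\geq0$. Dropping them leaves
\begin{equation}\label{margin}
c\geq\delta+\frac{e-n_2}{2}-1+\frac{(7n_2+71-\epsilon)s+19\,W\cdot W}{7}.
\end{equation}

\emph{Step 3: the cases.} Taking $W=0$ gives
\begin{equation}\label{first}
c\geq\sum_{i=1}^k\left(\frac{m_i}{2}+\frac1{m_i}\right)-\frac{n_2}{2}-1\geq\frac{3k-n_2}{2}-1.
\end{equation}
Alternatively, take $s=\frac12$. Give $W$ slope $m_i/2$ on the $i$th chain if $m_i$ is even. If $m_i$ is odd, give it slopes $(m_i\pm1)/2$ on the two halves of the chain. Then $-W\cdot W\leq(e+\delta)/4$, and
\begin{equation}\label{second}
c\geq\frac{57-\epsilon}{14}-\frac{5e}{28}.
\end{equation}
\begin{itemize}
\item If $n_2\geq3$, then $\epsilon=0$, and \eqref{second} gives $c\geq\frac{16}{7}$.
\item If $n_2=2$, then $\epsilon=9$. Use \eqref{second} for $e\leq8$, and the first bound in \eqref{first} for $e\geq8$.
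\item If $n_2=0$, side 2 consists of rational components that meet two chains each. So $k\geq2$, and \eqref{first} applies.
\item If $n_2=1$, then $k$ is odd, and \eqref{first} applies for $k\geq3$. For $k=1$ we have $\epsilon=21$, and \eqref{second} applies for $e\leq3$. For $k=1$ and $e\geq4$, take $W$ of slope 1, so that $s=-W\cdot W=1/e$. Then \eqref{margin} gives $c\geq\frac{e-3}{2}+\frac{45}{7e}>2$.
\end{itemize}
In every case $c\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a normalized divisorial valuation of the function field of $\mc{H}_{18,10}$.

Suppose first that the stable reduction of $C$ is smooth. Then the valuation is centered on the coarse space of $\mc{G}$. The Reid--Tai criterion \cite[Appendix 1 to \S1]{HM82} says that pluricanonical forms on a smooth stack extend to a resolution of its coarse space if every nontrivial automorphism has age at least 1 on the tangent space. This condition holds by Lemma \ref{ageG}. So $\Theta$ is regular at the valuation by Lemma \ref{interior}.

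Now suppose that the stable reduction is singular. After a ramified extension we obtain a map $\on{Spec}R\to\mc{A}$. Let $\ell_\nu>0$ be the order of the smoothing parameter of a node $\nu$ of the target. These nodes correspond to the branches of the boundary of $\mc{A}$ at the center of the valuation. At least one branch is essential, and the Galois group of the extension permutes the essential ones.

By Lemma \ref{interior}, $\Theta$ is regular in the interior of $\mc{A}$. It also has nonnegative log order along inessential boundary divisors, because their local rings map to $\mc{G}$ by properness. Lemma \ref{boundary} now shows that the log order of $\Theta$ at our valuation is at least
\[
a+2\sum_{\nu\text{ essential}}\ell_\nu,
\]
where $a$ is the log order of a local generator of the log canonical bundle of $\ol{M}_{0,54}$. This is at least 1 by Lemma \ref{ageT}. So $\Theta$ is regular, and $\mc{H}_{18,10}$ is of general type.

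For $k\geq11$, the space $\mc{H}_{2k-2,k}$ is generically finite over $\mc{M}_{2k-2}$, which is of general type by \cite{EH87,FJP20,F26}.
\end{proof}

\appendix
\section{Computation of the syzygies}\label{grind}
\begin{proof}[Proof of Theorem \ref{semistable}]
We specialize twice. The dimensions of $I_2$ and $\Sigma$ can only go up in a limit, and \eqref{lower} bounds them from below. Semistability is an open condition. So it is enough to show that the limit of the quadrics lies in a 14-dimensional space whose linear syzygies form a semistable 16-dimensional space.

\smallskip
\emph{Step 1: three rational normal curves.} Let $\Gamma\subset\mb{P}^8$ be ten points lying on three rational normal curves. For each point of $\Gamma$, join its three copies by a three-pointed rational curve. This gives a stable curve $X$ of genus 18 with a map to $\mb{P}^8$. The pullback $L$ of $\mc{O}(1)$ has degree 24 and $h^0(L)=9$.

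The points of $\Gamma$ satisfy a single linear relation $\sum_p\gamma_p\,x(p)=0$, and all $\gamma_p$ are nonzero. Sections of $\omega_X-L$ correspond to triples $(\alpha_1,\alpha_2,\alpha_3)$ with sum zero. The Petri map sends $\alpha\otimes x$ to the differential with residue $\alpha_i\gamma_px(p)$ at the point $p$ of the $i$th curve. This map is injective. So near $(X,L)$, the relative $W^8_{24}$ is \'etale over the deformation space of $X$. Hence $(X,L)$ is a limit of general pairs $(C,\omega_C-A)$.

\smallskip
\emph{Step 2: a ribbon and a rational normal curve.} Use coordinates $x_{-4},\dots,x_4$, and take $\Gamma=\{(\zeta^i)_i:\zeta^{10}=1\}$. For $i\neq0$, let $i'$ be the other index congruent to $i$ modulo 5. For $\eta$ near 1, let $R_\eta$ be the rational normal curve given by
\[
x_0=1,\qquad\tfrac{1+\eta^i}{2}\,x_i+\tfrac{1-\eta^i}{2}\,x_{i'}=t^i\quad(i\neq0).
\]
It passes through $\Gamma$ at the points with $t^5=1$ or $t^5=-\eta^5$. Let $R'$ be the curve $x_i=t^{\langle3i\rangle}$, where $\langle3i\rangle\in[-4,4]$ is the residue modulo 10. It also contains $\Gamma$.

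We apply Step 1 to $R_1,R_\eta,R'$ and let $\eta=1+2\varepsilon$ tend to 1. To first order, and after a change of the parameter $t$, the curve $R_\eta$ is
\[
x_i=t^i\left(1-\tfrac{\varepsilon}{2}|i|(t^5-t^{-5})\right).
\]
So a limiting quadric $\sum c_{ij}x_ix_j$ satisfies, for every integer $n$,
\[
\sum_{i+j=n}c_{ij}=0,\qquad\sum_{i+j=n}(|i|+|j|)c_{ij}=0,\qquad\sum_{\langle3i\rangle+\langle3j\rangle=n}c_{ij}=0.
\]

In the rest of this proof we write $z,a,b,c,d$ for $x_0,\dots,x_4$. A bar denotes the involution $x_i\mapsto x_{-i}$, and $x_i$ has weight $i$. The equations above split according to the weight modulo 10. Their solution space has dimension 14. It is spanned by the three-dimensional space
\[
\mc{P}=\left\{p_0z^2+p_1a\bar a+p_2b\bar b+p_3c\bar c+p_4d\bar d:\ \textstyle\sum p_i=\sum ip_i=0\right\},
\]
by $r+\bar r$, where $r=ad-bc$, and by the following quadrics and their conjugates:
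\begin{gather*}
q_1=za-3c\bar b+2d\bar c,\qquad q_2=2zb-2c\bar a-a^2+d\bar b,\\
q_3=zc-ab,\qquad q_4=zd-ac,\qquad q_6=bd-c^2.
\end{gather*}

\emph{Step 3: the syzygies.} By symmetry it is enough to consider nonnegative weights. The table lists the products of a variable and a quadric in each weight. Each monomial in the last column, read from left to right, occurs in only one of the remaining products. That product is then excluded from every relation.
\[
\begin{array}{c|l|l}
\text{weight}&\text{products}&\text{monomials}\\\hline
10&dq_6&bd^2\\
9&cq_6,\ dr&c^3,\ ad^2\\
8&bq_6,\ cr,\ dq_4&b^2d,\ zd^2,\ acd\\
7&aq_6,\ br,\ cq_4,\ dq_3&b^2c\\
6&zq_6,\ ar,\ bq_4,\ cq_3,\ dq_2&d^2\bar b,\ a^2d\\
5&\bar aq_6,\ zr,\ aq_4,\ bq_3,\ cq_2,\ dq_1&\bar abd,\ d^2\bar c,\ cd\bar b,\ a^2c,\ ab^2,\ zad\\
4&\bar bq_6,\ zq_4,\ aq_3,\ bq_2,\ cq_1,\ d\mc{P}&zb^2,\ a^2b\\
3&\bar cq_6,\ \bar aq_4,\ zq_3,\ aq_2,\ bq_1,\ c\mc{P},\ d\bar q_1&a^3\\
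2&\bar dq_6,\ \bar bq_4,\ \bar aq_3,\ zq_2,\ aq_1,\ b\mc{P},\ c\bar q_1,\ d\bar q_2&d\bar a^2,\ ad\bar c,\ za^2,\ zd\bar b\\
1&\bar cq_4,\ \bar bq_3,\ \bar aq_2,\ zq_1,\ a\mc{P},\ b\bar q_1,\ c\bar q_2,\ d\bar q_3&b^2\bar c,\ bc\bar d,\ c\bar a^2,\ d\bar a\bar b\\
0&\bar dq_4,\ \bar cq_3,\ \bar bq_2,\ \bar aq_1,\ \text{conjugates},\ z\mc{P}&a^2\bar b,\ \bar a^2b
\end{array}
\]
A syzygy involving $r+\bar r$ would give, up to conjugation, a relation involving $r$ in one of the weights $5,\dots,9$. The table excludes this, which is why $r$ is omitted from the lower rows.

Put $P=z^2-3b\bar b+2c\bar c$ and $P'=a\bar a-3c\bar c+2d\bar d$. Both lie in $\mc{P}$. Comparing coefficients among the remaining products leaves exactly these relations:
\begin{align*}
s_7&:\ aq_6-cq_4+dq_3=0,& s_6&:\ zq_6-bq_4+cq_3=0,\\
s_4&:\ zq_4+cq_1-3\bar bq_6=dP,& s_3&:\ zq_3+bq_1-2\bar cq_6=cP,\\
s_3'&:\ d\bar q_1-\bar aq_4+3\bar cq_6=cP',& s_2&:\ c\bar q_1-\bar aq_3+2\bar dq_6=bP',\\
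s_1&:\ zq_1+3\bar bq_3-2\bar cq_4=aP,& s_0&:\ \bar aq_1-3c\bar q_3+2d\bar q_4=zP'.
\end{align*}
Together with their conjugates, they form a basis of the space $\Sigma_0$ of linear syzygies. Thus $\dim\Sigma_0=16$.

\smallskip
\emph{Step 4: semistability.} The space $\Sigma_0$ is fixed by $\mb{G}_m$, which acts on $V$ with distinct weights. If $\Sigma_0$ were unstable, its optimal destabilizing flag would be $\mb{G}_m$-invariant by Kempf's theorem \cite{K78}. It would then be a coordinate flag. So it suffices to check semistability for the diagonal torus.

Choose from each basis syzygy a cubic monomial that occurs in one of its terms. From $s_7,s_4,s_3,s_3',s_0$ we always choose
\[
abd,\quad zac,\quad zab,\quad cd\bar d,\quad\bar a\bar cd.
\]
From $s_6,s_2,s_1$ we make the three choices below. For the conjugate syzygies we make the conjugate choices.
\[
\begin{array}{ccc|ccccc}
s_6&s_2&s_1&z&a&b&c&d\\\hline
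abc&bd\bar d&zc\bar b&6&5&5&5&6\\
zbd&bc\bar c&ab\bar b&6&5&6&5&5\\
abc&c^2\bar d&ab\bar b&4&6&5&6&5
\end{array}
\]
Each chosen monomial occurs in only one basis syzygy. Hence each row gives a nonzero weight component of $\bigwedge^{16}\Sigma_0$. The right side of the table records the total exponents of the variables, which are the same for their conjugates. Every column sums to 16. So the origin lies in the weight polytope for $SL(V)$, and $\Sigma_0$ is semistable.
\end{proof}

\section{Ages of automorphisms}\label{ages}
If an automorphism of finite order has eigenvalues $\exp(2\pi i\theta_j)$ with $0\leq\theta_j<1$, its \emph{age} is $\sum\theta_j$. We call the $\theta_j$ its weights.

\begin{lem}\label{ageG}
A nontrivial automorphism $\sigma$ of a point of $\mc{G}$ has age at least 1 on the tangent space.
\end{lem}

\begin{proof}
Let $\mc{D}$ be the rank two bundle of differential operators of order at most 1 on $A$. The map $\mc{D}\to U^*\otimes A$ has the Wronskian as its determinant, so its cokernel $N$ has length 54. The tangent space of $\mc{G}$ is $H^0(N)/\mathfrak{sl}(U)$ \cite[Chapter XXI]{ACG11}. The age on $\mathfrak{sl}(U)$ is at most 1. We will show that the age on $H^0(N)$ is at least 2.

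Let $m$ be the order of $\sigma$. By Wiman's bound, $m\leq74$. By Riemann--Hurwitz, $\sigma$ has $j\leq2+36/(m-1)$ fixed points. The part of $N$ away from the fixed points contributes at least a quarter of its length to the age.

At a fixed point, $N$ is generated by at most two eigenvectors, and by one unless the point is a base point of $U$. There are at most 8 base points. So the eigenvalues at the fixed points form at most $p=\min(2j,j+8)$ strings $\chi,\chi\zeta,\dots,\chi\zeta^{n-1}$, with $\zeta$ a primitive $m$th root of unity. Such a string contributes at least $(n-1)/\max(m,4)$. Hence the age is at least
\[
\frac{54-p}{\max(m,4)}.
\]
We have $p\leq46$ for $m\leq3$, $p\leq22$ for $m\geq4$, and $p\leq8$ for $m\geq17$. This settles the case $m\leq23$.

For $m\geq24$ we have $p\leq6$. We may assume that the part of $N$ away from the fixed points has length at most 7, and that every string is shorter than $m$. Otherwise we are already done. A string of length $n$ then contributes at least $n(n-1)/2m$. By convexity, the age is at least $(47^2/6-47)/148>2$.
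\end{proof}

\begin{lem}\label{ageT}
In the notation of the proof of Theorem \ref{main}, let $O$ be a Galois orbit of nodes of the target. Then $a+2\sum_{\nu\in O}\ell_\nu\geq1$.
\end{lem}

\begin{proof}
Let $\sigma$ be the generator of the Galois group that acts with weight $\theta$ on the $\theta$th power of the original uniformizer. It acts on the limiting stable rational curve, permuting the 54 marked points.

The pullback of $\Omega_{\ol{M}_{0,54}}(\log)$ to $R$ has a basis of eigenvectors, while $\Omega_R(\log)$ has an invariant basis. An eigenvector of weight $\theta$ therefore maps to a form of order at least $\theta$. So $a\geq\on{age}(\sigma)$, where the age is taken on the log cotangent space. This space is an extension of the permutation representation on the nodes by the cotangent spaces of the moduli of the components.

If $|O|\geq3$, the permutation representation already has age at least 1. Otherwise write $\ell=\ell_\nu$ for $\nu\in O$.

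Suppose $|O|=1$. We claim that $\on{age}(\sigma)+2\ell\geq1$. If $\sigma$ exchanges the branches of the node, it exchanges two 25-dimensional subspaces, and the claim is clear. Otherwise it acts on local coordinates on the two branches with weights $\theta_1,\theta_2$. Then $\ell\equiv\theta_1+\theta_2$ modulo 1.

Consider a branch whose weight $\theta$ has denominator $n\geq2$, and put the node at infinity on that component. The other special points of the component are the roots of a polynomial $y^h+e_2y^{h-2}+\dots+e_h$, with $h\geq n$. The coefficient $e_i$ has weight $\{-i\theta\}$. So this component contributes at least
\[
\sum_{i=2}^n\{-i\theta\}=\frac{n-3}{2}+\theta
\]
to the age. For $\theta=0,\frac12,\frac13,\frac23,\frac14$, the contributions are at least $0,0,\frac13,\frac23,\frac34$. For every other $\theta$ the contribution is at least 1.

So we may assume that $\ell<\frac12$ and that these lower bounds for the two branches sum to less than 1. Up to order, the only possibilities are
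\[
(\theta_1,\theta_2,\ell)=(\tfrac13,0,\tfrac13),\quad(\tfrac23,\tfrac12,\tfrac16),\quad(\tfrac14,0,\tfrac14).
\]
The claim holds in each of them.

Finally, suppose $|O|=2$. The claim applied to $\sigma^2$ gives $\on{age}(\sigma^2)+4\ell\geq1$. The weight $\frac12$ occurs for $\sigma$, so $\on{age}(\sigma)\geq\frac12+\frac12\on{age}(\sigma^2)\geq1-2\ell$. Thus $a+4\ell\geq1$.
\end{proof}

\end{document}
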